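# A short proof of the tree formulas for the generalized Ramanujan polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randazzo expressed Chapoton's four-variable Ramanujan polynomials as a sum over Greg trees and as a sum over Cayley trees. We prove both formulas at once by cutting the root edge that leads to the least label. The cut gives the same differential equation for both families, and the chain rule turns that equation into Chapoton's recurrence. The same equation gives the Guo–Zeng formula for plane trees.

## 1. The theorem

Chapoton's polynomials $Q_n(x,y,z,t)$ are defined by

$$
Q_1=1,\qquad Q_{n+1}=\bigl[x+nz+(y+t)(n+y\partial_y)\bigr]Q_n. \tag{1}
$$

A *Greg tree* is a finite rooted tree, with unordered children, in which some vertices carry distinct positive integer labels and every unlabelled vertex has at least two children. A *Cayley tree* is a Greg tree with no unlabelled vertex. Let $\mathcal G_n$ and $\mathcal C_n$ be the sets of Greg and Cayley trees with label set $[n]=\{1,\dots,n\}$ and root $1$. We identify a labelled vertex with its label.

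Let $\beta(v)$ be the least label in the subtree rooted at $v$, including $v$ itself.

- An edge $(a,b)$, written from parent to child, is *improper* if $a$ is labelled and $a>\beta(b)$. In that case $a$ is an *improper parent*.
- From a label $i$, climb towards the root as far as possible without stepping on a label smaller than $i$. Unlabelled vertices do not stop the climb. The label $i$ is *leading* if the climb ends at a vertex $b$ with $\beta(b)=i$.

Write $\mathrm{unl}$, $\mathrm{impe}$, $\mathrm{impp}$ and $\mathrm{lead}$ for the numbers of unlabelled vertices, improper edges, improper parents and leading labels. Write $d$ for the number of children of the root.

**Theorem 1** (Randazzo [8, Theorems 3.1 and 4.1]). *For $n\ge1$, the polynomial $R_n=Q_n(x,y+1,z,t-1)$ satisfies*

$$
R_n=\sum_{T\in\mathcal G_{n+1}} y^{\mathrm{unl}(T)}\,t^{\mathrm{impp}(T)}\,x^{d(T)-1}z^{\mathrm{lead}(T)-d(T)-1}, \tag{2}
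$$

$$
R_n=\sum_{T\in\mathcal C_{n+1}} (y+1)^{\mathrm{impe}(T)-\mathrm{impp}(T)}(y+t)^{\mathrm{impp}(T)}\,x^{d(T)-1}z^{\mathrm{lead}(T)-d(T)-1}. \tag{3}
$$

### Previous work

Shor [9] and Dumont and Ramamonjisoa [4] counted Cayley trees by improper edges, and Zeng [12] added the root degree. This amounts to the case $t=1$ of (3). Chen and Yang [2] and Chen, Fu and Wang [1] treat that case by grammars encoding the insertion of a largest label. Guo and Zeng [6] interpreted the full polynomial $Q_n$ by plane trees, also by insertion.

The only proofs of (2) and (3) that I know are Randazzo's. He proves (2) by following four statistics through eight ways of inserting a largest label. He then deduces (3) from (2) by a bijection built from commuting local transformations. Bijectivity is established with a rewriting system, Newman's lemma and a separate induction for injectivity.

### What is new

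The contribution is the proof. One decomposition establishes (2) and (3) simultaneously, with no insertion algorithm and no map between the two families. The only outside facts used are the product and exponential formulas for generating functions.

The tools have precedents. Josuat-Vergès [7, §4] used the same cut on Greg trees, in the case $z=t=1$, to explain a quadratic identity between two generating functions. Obtaining Ramanujan polynomials by repeated differentiation is classical [7, 12]. Related generating-function equations appear in [3, 10] for improper edges and in [5] for proper vertices. Step 1 below extends [8, Lemma 2.11] from Cayley trees to Greg trees.

The new observation is that the cut controls all the statistics together, and that it leads to a single system, (5) below, for Greg, Cayley and plane trees.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are supplements that recover the plane-tree and bijective results of [6] and [8].

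## 2. Proof of Theorem 1

All our weights depend only on the relative order of the labels. The *series* of a weighted family is $\sum_n f_nu^n/n!$, where $f_n$ is the total weight of its members with label set $[n]$. A prime denotes $d/du$. We use two standard rules [11, §5.1], for families with series $F$ and $G$ without constant term.

- Sets of $F$-objects, with an extra factor $c$ for each member, have series $e^{cF}$.
- Pairs consisting of an $F$-object and a $G$-object, with the least label in the first, have a series whose derivative is $F'G$. Indeed, their total weight on $[n]$ is $\sum_k\binom{n-1}{k-1}f_kg_{n-k}$.

### Step 1. Leading labels count edges

Call an edge $(a,b)$ *rising* if $a$ is labelled and $a<\beta(b)$. Let $r(T)$ be the number of rising edges. We claim that $\mathrm{lead}(T)=r(T)+1$ when $T$ has root $1$.

If $(a,b)$ is rising, the climb from $i=\beta(b)$ ends exactly at $b$, so $i$ is a leading label other than $1$. Conversely, the climb from a leading label $i\ne1$ ends at a vertex $b$ whose parent is a label $a<i=\beta(b)$, so $(a,b)$ is rising. These maps are inverse to each other. Since $1$ is also leading, the claim follows.

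Now allow arbitrary roots, and use the weights

$$
w=z^{r}\,y^{\mathrm{unl}}\,t^{\mathrm{impp}}\quad\text{(Greg trees)},\qquad
w=z^{r}(y+1)^{\mathrm{impe}-\mathrm{impp}}(y+t)^{\mathrm{impp}}\quad\text{(Cayley trees)}.
$$

Call a tree *min-rooted* if its root is its least label. Fix either family. Let $A$ be the series of all its trees and $B$ the series of its min-rooted trees.

A min-rooted tree is a least label joined by rising edges to a set of trees. Hence

$$B'=e^{zA}.$$

By the claim, the exponent of $z$ in (2) and (3) is $r(T)-d(T)$, the number of rising edges not at the root. So the same decomposition shows that $x$ times the sum in (2) or (3) is the coefficient of $u^n/n!$ in $e^{xA}$. We must show that this coefficient is $xR_n$.

### Step 2. The cut

Let $T$ be a tree that is not min-rooted. Cut the root edge that leads to the least label, and let $S$ be the subtree that falls off. If the root is now unlabelled with only one child, delete it. Call the remaining tree $U$.

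Conversely, let $S$ and $U$ be any trees with disjoint label sets and with the least label in $S$. Exactly two Greg trees give the pair $(S,U)$:

- the *graft*, in which the root of $S$ becomes a child of the root of $U$;
- the *join*, in which both roots become children of a new unlabelled root.

For Cayley trees, only the graft occurs.

Neither operation changes the subtree below an old edge, so old edges keep their status. No new edge is rising. A join adds one unlabelled vertex and no improper parent. A graft onto a labelled root adds an improper edge, and that root is a *new* improper parent exactly when $U$ is min-rooted. Thus $w(T)$ equals $w(S)w(U)$ times the following factor.

| | $U$ min-rooted | $U$ not min-rooted |
|---|:---:|:---:|
| Greg join | $y$ | $y$ |
| Greg graft | $t$ | $1$ |
| Cayley graft | $y+t$ | $y+1$ |

The first two rows add up to the third. For both families, therefore,

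$$
A'-B'=A'\bigl[(y+t)B+(y+1)(A-B)\bigr]=A'\bigl[(y+1)A+(t-1)B\bigr]. \tag{4}
$$

### Step 3. The chain rule

**Lemma 2.** *Let $p,q\in\mathbb Q[x,y,z,t]$. Let $A,B$ be power series in $u$ over this ring, without constant term, such that*

$$
B'=e^{zA},\qquad A'-B'=A'(pA+qB). \tag{5}
$$

*Then for $n\ge1$ the coefficient of $u^n/n!$ in $e^{xA}$ is $x\,Q_n(x,p,z,q)$.*

*Proof.* Put $E=1/(1-pA-qB)$ and $Y=pE$. By (5), $A'=EB'=Ee^{zA}$, and so

$$E'/E=E(pA'+qB')=(Y+q)A'.$$

Differentiating $Y=pE$ and $A'=Ee^{zA}$ now gives

$$
Y'=(Y+q)\,Y A',\qquad A''=(z+Y+q)(A')^2 .
$$

Hence, for any polynomial $f$ with coefficients independent of $u$,

$$
\bigl(e^{xA}(A')^nf(Y)\bigr)'=e^{xA}(A')^{n+1}\bigl[x+n(z+Y+q)+(Y+q)Y\partial_Y\bigr]f(Y).
$$

The bracket is the operator in (1), with $(y,t)$ replaced by $(Y,q)$. Starting from $(e^{xA})'=xe^{xA}A'$, induction gives

$$
\frac{d^n}{du^n}e^{xA}=x\,e^{xA}(A')^n\,Q_n(x,Y,z,q).
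$$

At $u=0$ we have $A=0$, $A'=1$ and $Y=p$. ∎

By Steps 1 and 2, the lemma applies to both families with $(p,q)=(y+1,t-1)$. The required coefficient is $xR_n$, and Theorem 1 is proved. ∎

## 3. Plane trees

A *plane tree* is a Cayley tree in which the children of each vertex are linearly ordered. A child $b$ is *elder* if some sibling to its right has a smaller value of $\beta$, and *younger* otherwise. In a plane tree, an edge $(a,b)$ is called *improper* if $b$ is younger and $a>\beta(b)$.

Let $\mathrm{eld}$ count the elder vertices, and let $\mathrm{young}$ count the younger children of the root. Let $\mathcal O_n$ be the set of plane trees on $[n]$ with root $1$.

**Theorem 3** (Guo and Zeng [6, Theorem 2.2]). *For $n\geq 1$,*

$$
Q_n(x,y,z,t)=\sum_{T\in\mathcal O_{n+1}}x^{\mathrm{young}(T)-1}\,y^{\mathrm{impe}(T)}\,t^{\mathrm{eld}(T)}\,z^{\,n-\mathrm{young}(T)-\mathrm{impe}(T)-\mathrm{eld}(T)}. \tag{6}
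$$

*Proof.* Give an edge $(a,b)$ weight $t$ if $b$ is elder, $y$ if the edge is improper, and $z$ otherwise. The weight of a tree is the product of its edge weights.

A *block* is a sequence of $k\ge1$ plane trees with disjoint label sets, the last of which contains the least label. (This grouping is also used in [6, §3].) Its weight is $t^{k-1}$ times the product of the weights of its trees. Let $A$, $W$ and $B$ be the series of blocks, plane trees and min-rooted plane trees, respectively.

Split the sequence of subtrees at the root after each younger child. The pieces are blocks whose least labels increase from left to right, and every set of blocks arises exactly once in this way. Hence $B'=e^{zA}$, and $x$ times the sum in (6) is the coefficient of $u^n/n!$ in $e^{xA}$.

From a plane tree that is not min-rooted, cut off the first block at the root. From a block with at least two trees, remove the first tree. Each operation is a bijection onto the pairs consisting of a block and a plane tree, with the least label in the block. Being elder depends only on siblings to the right, so the operations remove exactly a factor $y$ and a factor $t$, respectively. Therefore

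$$
W'-B'=y\,A'W,\qquad A'-W'=t\,A'W .
$$

Since all constant terms vanish, these equations imply $t(W-B)=y(A-W)$, that is, $(y+t)W=yA+tB$. Adding the two equations then gives $A'-B'=A'(yA+tB)$. Apply Lemma 2 with $(p,q)=(y,t)$. ∎

Randazzo's identity between Cayley trees and plane trees [8, Proposition 5.1] follows. Its two sides are the expressions for $Q_n(x,y,z,yt)$ given by (3) and (6).

## 4. Bijections

Randazzo also relates the three families bijectively. The decompositions above give bijections carrying the same statistics, with no separate argument needed for invertibility. I do not claim that the maps themselves are new.

**Greg trees.** Let $T$ be a Cayley tree with some improper edges marked. Define $\Phi(T)$ recursively.

- If $T$ is min-rooted, keep the root and apply $\Phi$ to each of its subtrees.
- Otherwise $T$ is the graft of a unique pair $(S,U)$. Let $\Phi(T)$ be the join of $(\Phi(S),\Phi(U))$ if the cut edge is marked, and their graft if it is not.

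By Step 2, every Greg tree is uniquely a min-rooted tree, a join or a graft. By induction on the number of labels, $\Phi$ is a bijection onto the Greg trees with the same label set. It preserves $r$, min-rootedness and the root degree of a min-rooted tree, and each mark becomes one unlabelled vertex.

In the second case, $U$ is min-rooted exactly when the cut edge is the only improper edge at the root. The same induction therefore shows that an improper parent remains one exactly when its improper edge with the largest $\beta$ is unmarked. Summing over the markings of a fixed tree turns the terms of (2) into the corresponding term of (3).

**Plane trees.** Let $T$ be a Cayley tree with some improper parents marked. Define recursively a block $\Psi(T)$, which is a single tree exactly when the root of $T$ is unmarked.

- If $T$ is min-rooted, keep the root and attach the images of its subtrees in increasing order of their least labels.
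- Otherwise cut $T$ into $(S,U)$ and erase any mark on the root of $U$. If there was no mark, attach the trees of $\Psi(S)$ as the leftmost subtrees of the root of $\Psi(U)$. If there was a mark, put the tree $\Psi(U)$ in front of the block $\Psi(S)$.

These operations invert the three decompositions in Section 3. By induction, $\Psi$ is a bijection onto the blocks with the same label set, and a tree $T$ with $k$ marks goes to a block of weight $z^{r(T)}y^{\mathrm{impe}(T)-k}t^k$. For trees with root $1$, the root degree becomes $\mathrm{young}$. This proves [8, Proposition 5.1] bijectively.
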